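\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Entanglement Growth at the Kolmogorov--Sinai Rate \\ in Mean Field Quantum Dynamics}
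\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the entanglement generated by the mean field evolution of one or several species of bosons with finitely many modes, starting from a factorized state. We prove that, on times of order $\log N$, the entanglement entropy of a subsystem grows linearly, at a rate given by a sum of Lyapunov exponents of the Hartree flow. For generic subsystems this holds along every Lyapunov regular trajectory, up to the Ehrenfest time. Such a law was known for quadratic Hamiltonians, and was conjectured for chaotic systems by Bianchi, Hackl and Yokomizo. An example shows that genericity cannot be dropped. If the subsystem contains a fixed fraction of the particles of every species, genericity is automatic, and for most initial data the law persists up to twice the Ehrenfest time. This range is optimal, and the averaged rate is the Kolmogorov--Sinai entropy. Neither hyperbolicity nor ergodicity is assumed.
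\end{abstract}

\section{Introduction}

Our system consists of $r\geq 1$ species of bosons, with $N$ particles of each species. A particle of species $\nu$ can occupy $M_\nu\geq 2$ modes, so that the wave function is a unit vector in
\[ \cH_N=\bigotimes_{\nu=1}^r (\bC^{M_\nu})^{\otimes_s N}. \]
Let $\bC^M=\bigoplus_\nu \bC^{M_\nu}$ and $\Sigma=\{u\in\bC^M: |u_\nu|=1 \text{ for all }\nu\}$. The torus $\bT=(\bR/2\pi\bZ)^r$ acts by $e^{i\theta}u=(e^{i\theta_\nu}u_\nu)_\nu$. The quotient $X=\Sigma/\bT$ is a product of projective spaces, of real dimension $2n$ with $n=M-r$. It carries the quotient metric and the normalized volume $dx$. Up to a phase, the factorized state $e_u=\bigotimes_\nu u_\nu^{\otimes N}$ depends only on the class $x=[u]\in X$, and we also denote it by $e_x$. With $D_N=\dim\cH_N$, which is of order $N^n$, we set
\[ T_N(b)=D_N\int_X b(x)\,|e_x\rangle\langle e_x|\,dx, \qquad\text{so that}\qquad T_N(1)=1. \]

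\medskip

{\it Mean field regime.} For a single species, the standard mean field Hamiltonian is
\begin{equation}\label{eq:mf}
H_N=\sum_{j=1}^N K_j+\frac1N\sum_{i<j}^N V_{ij},
\end{equation}
with Hartree energy $\cE(u)=\langle u,Ku\rangle+\frac12\langle u\otimes u,V\,u\otimes u\rangle$. We will work with the larger class
\begin{equation}\label{eq:ham}
H_N(t)=T_N\big(N\cE_t+g_{N,t}\big).
\end{equation}
Here $\cE_t$ is a real, smooth, $\bT$-invariant function on $\bC^M$, and $g_{N,t}$ is a real smooth function on $X$. Both have period one in $t$ and are piecewise continuous in $t$ with values in $C^\infty$. All their derivatives in the space variables are locally bounded, uniformly in $t$ and $N$. We recall in Section \ref{sec:fock} why (\ref{eq:mf}) is of this form. The class (\ref{eq:ham}) contains the Bose--Hubbard model on a finite graph, the Lipkin--Meshkov--Glick model, single and coupled kicked tops, and finite systems of large spins. We denote by $U$ the propagator over one period, and we consider $\psi_{N,t}=U^te_x$ at integer times $t$.

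\medskip

{\it Evolution of factorized initial data.} For fixed $t$ and large $N$, the state $\psi_{N,t}$ is a condensate whose orbital solves the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t u=\frac{\partial\cE_t}{\partial\bar u}(u);
\end{equation}
see \cite{H,RS}. Let $\Phi$ be the time-one map of (\ref{eq:hartree}). It is symplectic, commutes with $\bT$ and conserves every $|u_\nu|$. It therefore induces a volume preserving diffeomorphism $f$ of $X$. The fluctuations around the condensate are governed by the Bogoliubov transformations
\[ \Theta_t(u)=D\Phi^t(u), \]
which we regard as real symplectic matrices on $\bC^M=\bR^{2M}$. In \cite{BKS,BSS}, for particles in $\bR^3$, these fluctuations were shown to be asymptotically Gaussian, with a covariance determined by the Bogoliubov transformation. The method of \cite{BSS} writes a factorized state as the projection of a coherent state, and then replaces the fluctuation dynamics by a quadratic one. This method is the starting point of the present paper.

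\medskip

{\it Lyapunov exponents.} We call $u\in\Sigma$ {\it regular} if $\bR^{2M}$ has a direct sum decomposition, with projections $p_\lambda$ indexed by finitely many $\lambda\in\bR$, such that
\begin{equation}\label{eq:reg}
R(u,t):=\max_{s\in\bZ,\,|s|\leq t}\ \sup_{w\neq0}\ \left|\log\frac{|\Theta_s(u)w|}{\max_\lambda e^{\lambda s}|p_\lambda w|}\right|=o(t) \qquad\text{as } t\to\infty.
\end{equation}
The Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_{2M}$ are the numbers $\lambda$, repeated according to the rank of $p_\lambda$. These notions depend only on $x=[u]$. By the Oseledets theorem, including its statement that the angles between the Lyapunov subspaces are subexponential, almost every $x$ is regular \cite{O,BP}. By the Jordan normal form, so is every periodic point of $f$. The $\lambda_j$ are the Lyapunov exponents of $f$, together with $2r$ zeros (Lemma \ref{lem:reg}).

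For $\cC\subset\{1,\dots,r\}$, let $\pi_\cC:X\to X_\cC$ be the projection onto the factors $\nu\in\cC$. With $\lambda^+=\max(\lambda,0)$, we define
\[ \Lambda(x)=\sum_j\lambda_j^+(x),\qquad \Lambda_\cC(x)=\sum_{j\leq\dim_\bR X_\cC}\lambda_j^+(x). \]
For a linear map $A$ with singular values $\sigma_j$, the largest factor by which $A$ expands volumes is $J(A)=\prod_j\max(1,\sigma_j)$. We say that $\cC$ is {\it generic} at a regular point $x$ if
\begin{equation}\label{eq:gen}
\lim_{t\to\infty}\frac1t\log J\big(D(\pi_\cC\circ f^t)(x)\big)=\Lambda_\cC(x).
\end{equation}
The right side is the largest value that this limit can have. The set of all species is always generic.

\medskip

{\it Entanglement entropy.} Fix $\alpha_1,\dots,\alpha_r\in[0,1]$. The subsystem $A$ consists of $\lfloor\alpha_\nu N\rfloor$ particles of each species $\nu$, and $B$ consists of all other particles. The species present in $A$ and in $B$ are
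\[ \cA=\{\nu:\alpha_\nu>0\},\qquad \cB=\{\nu:\alpha_\nu<1\}, \]
and we assume that both sets are non-empty. We are interested in
\[ S_{N,t}(x)=-\tr\gamma_A\log\gamma_A,\qquad \gamma_A=\tr_B|\psi_{N,t}\rangle\langle\psi_{N,t}|. \]
For $r=1$, this is the entropy of the reduced density matrix of $\lfloor\alpha_1 N\rfloor$ particles. If all $\alpha_\nu\in\{0,1\}$, it is the entanglement between two groups of degrees of freedom. It vanishes at $t=0$, and it never exceeds $\log D_N$.

\medskip

{\it Entropy production and chaos.} Zurek and Paz \cite{ZP} argued that a chaotic quantum system in contact with an environment produces entropy at a rate equal to the sum of its positive Lyapunov exponents. For the entanglement inside a closed system, the relation to Lyapunov exponents was studied numerically in \cite{MS}, and near periodic orbits in \cite{AB}. Bianchi, Hackl and Yokomizo \cite{BHY} proved linear growth for quadratic Hamiltonians and Gaussian states. For a generic subsystem with $d$ degrees of freedom, their rate is the sum of the $2d$ largest exponents. They conjectured that the same rate appears in chaotic systems prepared in a semiclassical state. De Palma and Hackl \cite{DH} removed the assumption of a Gaussian initial state, still for quadratic Hamiltonians. For collective spin models, Lerose and Pappalardi \cite{LP} derived the rate $\Lambda$ from a formal expansion around the classical trajectory and confirmed it numerically. Out-of-time-ordered correlators of mean field bosons were related to the Bogoliubov dynamics in \cite{LR}.

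To our knowledge, the conjecture has remained open for non-quadratic Hamiltonians. Its natural time scale is the Ehrenfest time $(2\lambda_1)^{-1}\log N$, at which the fluctuations become macroscopic. The Gaussian approximation of the wave function, on the other hand, is in general available only up to one third of that time \cite{CR,HJ}. Descriptions that reach the Ehrenfest time require additional assumptions on the flow \cite{SVT,T}. Our main result establishes the conjectured law for all systems (\ref{eq:ham}).

\begin{thm}\label{thm:main}
Let $H_N(t)$ be as in (\ref{eq:ham}), let $\kappa>0$, and set $t=\lfloor\kappa\log N\rfloor$.
\begin{itemize}
\item[(a)] Let $x$ be a regular point with $2\kappa\lambda_1(x)<1$, and assume that $\cA$ and $\cB$ are generic at $x$. Then
\[ \lim_{N\to\infty}\frac{S_{N,t}(x)}{t}=\min\big\{\Lambda_\cA(x),\Lambda_\cB(x)\big\}. \]
\item[(b)] Assume that $0<\alpha_\nu<1$ for all $\nu$. Then, as $N\to\infty$,
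\[ \frac{S_{N,t}(x)}{t}\longrightarrow\Lambda(x) \]
in measure on the set $\{x\in X:\kappa\lambda_1(x)<1\}$.
\end{itemize}
\end{thm}

{\it Remarks:}
\begin{itemize}
\item[i)] If all $\alpha_\nu\in\{0,1\}$, the limit in (a) is the sum of the $\dim_\bR X_\cA$ largest exponents of $f$, because the exponents come in pairs $\pm\lambda$. This is the rate of \cite{BHY}. If $0<\alpha_\nu<1$ for all $\nu$, then genericity is automatic, and the limit in (a) is $\Lambda(x)$.
\item[ii)] The range of times in (b) cannot be enlarged in general. For $r=1$ and $M=2$ we have $\Lambda=\lambda_1$ and $S_{N,t}\leq\log(N+1)$, so the conclusion fails wherever $\kappa\lambda_1>1$. In this case the theorem describes the whole growth of the entropy, up to its maximal value.
\item[iii)] Genericity is a transversality condition. Suppose that, for each $\lambda>0$, the differential $D\pi_\cC$ has maximal rank on the sum of the Lyapunov subspaces of $f$ with exponents at least $\lambda$. Then $D\pi_\cC$ is injective on a subspace spanned by Lyapunov vectors whose exponents add up to $\Lambda_\cC$. If this holds along a periodic orbit, (\ref{eq:gen}) follows at its points. If it holds almost everywhere, (\ref{eq:gen}) follows in measure, since $f$ preserves $dx$. The conclusion of (a) then holds in measure, because its proof applies along any subsequence.
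\item[iv)] Without genericity, the linearized flow can give the wrong answer before the Ehrenfest time. In Appendix \ref{app} it does not couple $A$ and $B$ at all, and yet $S_{N,t}$ is of order $\log N$.
\item[v)] Vanishing or degenerate exponents and mixed phase spaces are allowed. Examples with $\Lambda>0$ almost everywhere exist already for $r=1$ and $M=2$, by \cite{K} and the fact that every diffeomorphism of the sphere which preserves area and orientation is Hamiltonian.
\item[vi)] The proof uses that $X$ is compact and finite dimensional. We make no claim about infinitely many modes.
\end{itemize}

Averaging over the initial condensate, we obtain a quantum version of Pesin's formula.

\begin{cor}
Let $0<\alpha_\nu<1$ for all $\nu$, and let $\kappa\lambda_1(x)<1$ for almost every $x$. Then, with $t=\lfloor\kappa\log N\rfloor$,
\[ \lim_{N\to\infty}\frac1t\int_X S_{N,t}(x)\,dx=h_{\rm KS}(f), \]
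where $h_{\rm KS}(f)$ is the Kolmogorov--Sinai entropy of $f$ with respect to $dx$.
\end{cor}

\begin{proof}
The functions $S_{N,t}/t$ are uniformly bounded. By Theorem \ref{thm:main}(b), their integrals converge to $\int\Lambda\,dx$. Pesin's formula \cite{P} states that the entropy of a volume preserving $C^2$ diffeomorphism of a compact manifold is the integral of the sum of its positive exponents. Hence $\int\Lambda\,dx=h_{\rm KS}(f)$.
\end{proof}

Since $\psi_{N,t}$ need not be close to a Gaussian state, we apply the Gaussian approximation only over a small fraction of the time $t$, expand the result in coherent states, and start again. Section \ref{sec:fock} contains the estimate for one such step. Iterating it expresses $\langle e_z,U^te_x\rangle$ as an integral over approximate Hartree trajectories. In Section \ref{sec:est} we show that the distance between two such trajectories is almost log-convex in time. As a consequence, essentially one trajectory joins $x$ to $z$, and no cancellations have to be controlled. Section \ref{sec:proof} turns this information into the value of the entropy. Bounds of a similar type, and the idea of doubling the Ehrenfest time by propagating from both ends, appear for Anosov flows in the work of Anantharaman and Nonnenmacher \cite{AN}.

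\section{Fock space and coherent states}\label{sec:fock}

Let $\cF$ be the bosonic Fock space over $\bC^M$, with vacuum $\Omega$, and let $\cN_\nu$ count the particles of species $\nu$. We identify $\cH_N$ with the subspace on which all $\cN_\nu$ equal $N$, and we call $P_N$ the projection onto it. In terms of the Weyl operators $W(w)=\exp(a^*(w)-a(w))$, we set
\[ |v\rangle=W(\sqrt N v)\Omega,\qquad d\mu(v)=(N/\pi)^M dv\qquad (v\in\bC^M). \]
Then $|\langle z|v\rangle|=e^{-N|z-v|^2/2}$ and $\int|v\rangle\langle v|\,d\mu(v)=1$. As in \cite{RS,BSS}, we have
\[ e_u=d_N^{\,r}P_N|u\rangle\qquad (u\in\Sigma), \]
where $d_N=e^{N/2}N^{-N/2}\sqrt{N!}$ is of order $N^{1/4}$.

\medskip

We extend the dynamics to $\cF$ by means of the anti-Wick quantization
\[ \Op(b)=\int b(v)\,|v\rangle\langle v|\,d\mu(v). \]
If $b$ is $\bT$-invariant, $\Op(b)$ commutes with all $\cN_\nu$. Polar coordinates in each $\bC^{M_\nu}$ then give
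\[ \Op(b)|_{\cH_N}=T_N(b^\flat),\qquad b^\flat([u])=\bE\, b(R_1u_1,\dots,R_ru_r), \]
where the $NR_\nu^2$ are independent Gamma variables with parameters $N+M_\nu$. The first two moments of $R_\nu-1$ are $O(N^{-1})$. Hence $b^\flat=b|_\Sigma+O(N^{-1})$ in every $C^k$ norm, if the derivatives of $b$ grow at most polynomially.

This has two consequences. First, anti-normal ordering writes the second quantization of (\ref{eq:mf}) as $\Op(N\cE+g_N)$, where $g_N$ is a polynomial with bounded coefficients. So (\ref{eq:mf}) is a special case of (\ref{eq:ham}). Second, every Hamiltonian (\ref{eq:ham}) is the restriction to $\cH_N$ of an operator
\begin{equation}\label{eq:hamF}
\Op(N\cE_t+\tilde g_{N,t})
\end{equation}
in which $\cE_t$ and $\tilde g_{N,t}$ are $\bT$-invariant, compactly supported and uniformly bounded in every $C^k$. To see this, cut $\cE_t$ off outside a large ball and take
\[ \tilde g_{N,t}(v)=\frac{\chi(v)}{\chi^\flat}\,\big(g_{N,t}+N\cE_t-N\cE_t^\flat\big)([v]), \]
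where $\chi\geq0$ is a cutoff near $\Sigma$ which depends only on $|v_1|,\dots,|v_r|$. Here $[v]\in X$ is defined for $v$ near $\Sigma$ by normalizing each $v_\nu$.

Let $\cU$ be the propagator of (\ref{eq:hamF}) over one period. Since $P_N$ is the average of $\exp(i\sum_\nu\theta_\nu(\cN_\nu-N))$ over $\bT$, we have
\begin{equation}\label{eq:proj}
|\langle e_z,U^se_u\rangle|\leq CN^{r/2}\int_\bT\big|\langle e^{i\theta}z|\,\cU^s|u\rangle\big|\,d\theta\qquad (z,u\in\Sigma).
\end{equation}

By the chain rule, there is $L\geq1$ such that the first and second derivatives of $\Phi^s$ are bounded by $e^{L|s|}$ on the invariant ball $\{|v|\leq\sqrt r+1\}$, for all $s\in\bZ$. We put
\[ \rho=N^{-1/2}\log N \]
and
\[ Z_s(v)=\big\{z\in\bC^M:\ |z-\Phi^s(v')|\leq\rho\ \text{ for some $v'$ with } |v'-v|\leq\rho\big\}. \]
The next proposition describes the Gaussian fluctuations over a short logarithmic time. It is a variant of the wave packet expansions of \cite{H,CR,HJ}, which we prove using the fluctuation dynamics of \cite{RS,BSS}.

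\begin{prop}\label{prop:step}
Let $s\geq0$ be an integer with $e^{Ls}\leq N^{1/12}$, and let $\dist(v,\Sigma)\leq1/2$. Then
\[ |\langle z|\,\cU^s|v\rangle|\leq C\,J(\Theta_s(v))^{-1/2}\qquad\text{for all } z\in\bC^M. \]
On the complement of $Z_s(v)$, the function $z\mapsto\langle z|\,\cU^s|v\rangle$ is $O(N^{-\infty})$, both in $L^\infty$ and in $L^2(d\mu)$. These bounds are uniform in $s$ and $v$.
\end{prop}

\begin{proof}
For real $\sigma\in[0,s]$, let $v_\sigma$ be the solution of (\ref{eq:hartree}) with $v_0=v$, let $\Theta_\sigma$ be the linearized flow, and let $\cU(\sigma)$ be the propagator of (\ref{eq:hamF}). Note that $\|\Theta_\sigma\|\leq CN^{1/12}$. We consider the fluctuation dynamics
\[ \cU_N(\sigma)=W^*(\sqrt Nv_\sigma)\,\cU(\sigma)\,W(\sqrt Nv). \]
Write $\Omega_w=W(w)\Omega$ and $\Op_1(c)=\pi^{-M}\int c(w)|\Omega_w\rangle\langle\Omega_w|\,dw$. Conjugation by $W(\sqrt Nv_\sigma)$ turns $\Op(b)$ into $\Op_1(b(v_\sigma+N^{-1/2}w))$. We expand this symbol in $w$ to a fixed order $q$. By (\ref{eq:hartree}), the linear term of size $\sqrt N$ cancels against the time derivative of the Weyl operator. Up to a real scalar, the generator of $\cU_N$ is therefore
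\[ \Op_1(Q_\sigma)+\sum_{p=3}^{q-1}N^{1-p/2}\Op_1(c_{p,\sigma})+\Op_1(c_\sigma),\qquad |c_\sigma(w)|\leq CN^{1-q/2}(1+|w|)^q. \]
Here $Q_\sigma$ is the quadratic Taylor term of $\cE_\sigma$ at $v_\sigma$, and $c_{p,\sigma}$ is a polynomial of degree at most $p$ with bounded coefficients.

The first term generates a Bogoliubov dynamics $\cU_\infty(\sigma)$, which satisfies $\cU_\infty W(w)\cU_\infty^*=W(\Theta_\sigma w)$. Let $G(\sigma)$ be the sum over $p$ in the interaction picture of $\cU_\infty$. It is a polynomial of degree less than $q$ in the creation and annihilation operators. Its coefficients are $O(N^{-1/4})$, because $1-p/2+p/12\leq-1/4$ for $p\geq3$. Let $\xi_\sigma$ be the sum of the first $k$ terms of the Dyson series for $i\partial_\sigma\xi=G\xi$, $\xi_0=\Omega$. Then $\xi_\sigma$ contains at most $qk$ particles, and for large $N$
\begin{equation}\label{eq:dyson}
\|\xi_\sigma\|\leq2,\qquad \|(i\partial_\sigma-G(\sigma))\xi_\sigma\|\leq C(N^{-1/4}\log N)^k.
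\end{equation}

Put $\Theta=\Theta_\sigma$ and $|w|_\Theta^2=w\cdot(1+\Theta\Theta^T)^{-1}w$. The Husimi density of the Gaussian state $\cU_\infty\Omega$ has covariance $(1+\Theta\Theta^T)/4$. Hence
\[ |\langle\Omega_w,\cU_\infty\Omega_{w'}\rangle|=\det\Big(\frac{1+\Theta\Theta^T}{2}\Big)^{-1/4}e^{-|w-\Theta w'|_\Theta^2}, \]
and the prefactor is comparable to $J(\Theta)^{-1/2}$. We expand $\xi_\sigma$ in the vectors $\Omega_{w'}$. Since $|\langle\Omega_{w'},\xi_\sigma\rangle|\leq Ce^{-|w'|^2/4}$ and $|\Theta w'|_\Theta\leq|w'|$, we find
\begin{equation}\label{eq:gauss}
|\langle\Omega_w,\cU_\infty(\sigma)\xi_\sigma\rangle|\leq C\,J(\Theta)^{-1/2}e^{-|w|_\Theta^2/16}.
\end{equation}
For any vector $\zeta$ we have $\|\Op_1(c)\zeta\|^2\leq\pi^{-M}\int|c(w)|^2|\langle\Omega_w,\zeta\rangle|^2dw$. As $|w|\leq CN^{1/12}|w|_\Theta$, the bound (\ref{eq:gauss}) gives
\[ \|\Op_1(c_\sigma)\,\cU_\infty(\sigma)\xi_\sigma\|\leq CN^{1-5q/12}. \]
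Together with (\ref{eq:dyson}) and Duhamel's formula, this shows that $\cU_N(s)\Omega$ equals $\cU_\infty(s)\xi_s$, up to a phase and an error whose norm is smaller than any prescribed power of $N^{-1}$, if $q$ and $k$ are large enough.

Now $|\langle z|\,\cU^s|v\rangle|=|\langle\Omega_w,\cU_N(s)\Omega\rangle|$ with $w=\sqrt N(z-\Phi^s(v))$. The first claim follows from (\ref{eq:gauss}) with $\sigma=s$, since $J(\Theta)$ is polynomially bounded in $N$. It also follows that the region $|w|_\Theta>\frac12\log N$ contributes $O(N^{-\infty})$, in $L^\infty$ and in $L^2$.

Suppose finally that $|w|_\Theta\leq\frac12\log N$. Set $w_2=(1+\Theta\Theta^T)^{-1}w$ and $w_1=\Theta^Tw_2$. Then $w=\Theta w_1+w_2$ and $|w_1|^2+|w_2|^2=|w|_\Theta^2$. The point $v'=v+N^{-1/2}w_1$ thus satisfies $|v'-v|\leq\rho$ and $|z-\Phi^s(v')|\leq\rho/2+e^{Ls}\rho^2\leq\rho$. Hence $z\in Z_s(v)$.
\end{proof}

\section{Preliminary estimates}\label{sec:est}

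The goal of this section is to determine how the Husimi measure
\[ Q_N(dz)=D_N|\langle e_z,U^te_x\rangle|^2\,dz,\qquad t=\lfloor\kappa\log N\rfloor, \]
is distributed over $X$. We begin with some consequences of (\ref{eq:reg}). For $\beta\in\bR^r$, we write $i\beta u=(i\beta_\nu u_\nu)_\nu$.

\begin{lem}\label{lem:reg}
Let $u\in\Sigma$ be regular and $x=[u]$.
\begin{itemize}
\item[(i)] The points $\Phi^s(u)$ are regular with the same exponents, and $R(\Phi^s(u),t)\leq2R(u,2t)$ for $|s|\leq t$.
\item[(ii)] The singular values of $\Theta_t(u)$ are $e^{\lambda_jt+o(t)}$, and $\lambda_j=-\lambda_{2M+1-j}$.
\item[(iii)] The vectors $i\beta u$ lie in the range of $p_0$. The exponents of $f$ at $x$ are the $\lambda_j$ with $2r$ zeros removed, and $J(Df^t(x))=e^{\Lambda t+o(t)}$. At most $n$ exponents are positive.
\end{itemize}
\end{lem}

\begin{proof}
For (i), use the projections $\Theta_sp_\lambda\Theta_s^{-1}$ at $\Phi^s(u)$, and apply (\ref{eq:reg}) to $\Theta_{s'+s}w$ and to $\Theta_sp_\lambda w$. Part (ii) follows from the min-max principle and from the fact that the singular values of a symplectic matrix come in reciprocal pairs.

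For (iii), observe that $\Theta_s(i\beta u)=i\beta\Phi^s(u)$ has constant length, so $p_\lambda(i\beta u)=0$ for $\lambda\neq0$. The quantities $\text{Re}\,\langle u_\nu,w_\nu\rangle$ are conserved by the linearized flow. If $w$ is in the range of $p_\lambda$ with $\lambda\neq0$, then $\Theta_sw\to0$ in one time direction, and therefore $w$ is tangent to $\Sigma$. The tangent space $T_xX$ is the quotient of $T_u\Sigma$ by the vectors $i\beta u$, and
\[ |Df^s(x)[w]|=\min_\beta|\Theta_s(w+i\beta u)|=e^{o(|s|)}\max\Big\{\max_{\lambda\neq0}e^{\lambda s}|p_\lambda w|,\ \min_\beta|p_0w+i\beta u|\Big\}. \]
This gives the remaining claims.
\end{proof}

We now fix a regular point $x=[u]$, and we write $\lambda_j$ and $\Lambda$ for the values at $x$. Two cases will be treated in parallel.
\begin{itemize}
\item[(I)] $2\kappa\lambda_1<1$. We choose $\eta\in(0,1/4]$ with $\kappa\lambda_1\leq1/2-2\eta$, and we set $G_N=\Sigma$.
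\item[(II)] $\kappa\lambda_1<1$. We choose $\eta\in(0,1/4]$ with $\kappa\lambda_1\leq1-4\eta$. Given a sequence $\eps_N\to0$, we set
\begin{equation}\label{eq:GN}
G_N=\big\{z\in\Sigma\text{ regular}:\ R(z,2t)\leq\eps_Nt,\ \ \max_j|\lambda_j(z)-\lambda_j|\leq\eps_N\big\}.
\end{equation}
\end{itemize}
The set $G_N$ is $\bT$-invariant, so we may also regard it as a subset of $X$. A {\it reference point} is a point $\Phi^s(z)$ with $|s|\leq t$, where $z=u$ or, in case (II), $z\in G_N$.

Fix an even integer $m>4L\kappa/\eta$, and put
\[ \tau=t/m,\qquad t_i=\lfloor i\tau\rfloor,\qquad s_i=t_{i+1}-t_i. \]
Then $|s_i-\tau|\leq1$, and $e^{L(\tau+1)}\leq N^{\eta/4}\leq N^{1/12}$ for large $N$. We write $F\lesssim F'$ if $F\leq N^{o(1)}F'$, uniformly in all points, vectors and times involved. We write $F\approx F'$ if this holds in both directions.

\begin{lem}\label{lem:loc}
Let $y$ be a reference point, with projections $p_\lambda$. Then
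\begin{equation}\label{eq:lin}
|\Theta_s(y)w|\approx\max_\lambda e^{\lambda s}|p_\lambda w|\qquad\text{for } |s|\leq t.
\end{equation}
In particular $\|p_\lambda\|\lesssim1$. If $|s|\leq\tau+1$ and $v,v'$ are within distance $N^{-\eta}$ of $y$, then
\begin{equation}\label{eq:loc}
|\Phi^s(v)-\Phi^s(v')|\approx\max_\lambda e^{\lambda s}|p_\lambda(v-v')|,\qquad J(\Theta_s(v))\approx e^{\Lambda|s|}.
\end{equation}
\end{lem}

\begin{proof}
The estimate (\ref{eq:lin}) follows from Lemma \ref{lem:reg}(i). On the ball of radius $N^{-\eta}$ around $y$ we have $\|\Theta_s(\cdot)-\Theta_s(y)\|\leq N^{-3\eta/4}$, whereas $\|\Theta_s(y)^{-1}\|\leq N^{\eta/4}$. Hence $\Phi^s(v)-\Phi^s(v')$ and $\Theta_s(v)w$ agree with $\Theta_s(y)(v-v')$ and $\Theta_s(y)w$, up to relative errors $N^{-\eta/2}$. Now use (\ref{eq:lin}), the min-max principle, and $\lambda_j(y)=\lambda_j+o(1)$.
\end{proof}

A {\it path} is a sequence $v=(v_0,\dots,v_m)$ with $v_0=u$ and $v_{i+1}\in Z_{s_i}(v_i)$. Its points are within $C\rho$ of $\Sigma$, because $\Phi$ conserves the norm of each component. For $z\in\Sigma$, let
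\[ \cP(z)=\big\{(\theta,v):\ \theta\in\bT,\ v\text{ is a path},\ |v_m-e^{i\theta}z|\leq\rho\big\}. \]
Proposition \ref{prop:step} and the resolution of the identity give, in the norm of $\cF$,
\[ \cU^{s_i}|v_i\rangle=\int_{Z_{s_i}(v_i)}\langle v_{i+1}|\,\cU^{s_i}|v_i\rangle\,|v_{i+1}\rangle\,d\mu(v_{i+1})+O(N^{-\infty}). \]
We apply this $m$ times. The errors remain $O(N^{-\infty})$, since all domains of integration have polynomially bounded measure. Using (\ref{eq:proj}) and the Gaussian decay of $\langle e^{i\theta}z|v_m\rangle$, we arrive at
\begin{equation}\label{eq:paths}
|\langle e_z,U^te_u\rangle|\leq CN^{r/2}\int_{\cP(z)}\prod_{i=0}^{m-1}J(\Theta_{s_i}(v_i))^{-1/2}\ d\theta\,d\mu(v_1)\dots d\mu(v_m)+O(N^{-\infty}).
\end{equation}
To estimate the integral, we first localize the paths.

\begin{lem}\label{lem:tube}
In case (I), every path satisfies
\begin{equation}\label{eq:tube}
|v_i-y_i|\lesssim\rho\,e^{\lambda_1t_i}\lesssim N^{-2\eta}\qquad\text{with } y_i=\Phi^{t_i}(u).
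\end{equation}
In case (II), for every $z\in G_N$ there are reference points $y_0,\dots,y_m$ such that $|v_i-y_i|\lesssim N^{-2\eta}$ for all $i$ and all $(\theta,v)\in\cP(z)$.
\end{lem}

\begin{proof}
As long as $|v_i-\Phi^{t_i}(u)|+\rho\leq N^{-\eta}$, the bound (\ref{eq:loc}) implies
\[ |v_{i+1}-\Phi^{t_{i+1}}(u)|\lesssim e^{\lambda_1\tau}\big(|v_i-\Phi^{t_i}(u)|+\rho\big). \]
By induction and by the choice of $\eta$, this proves (\ref{eq:tube}) for all $i$ in case (I), and for $i\leq m/2$ in case (II).

In case (II), we also run the argument backwards from $e^{i\theta}z$. This is possible because the definition of $Z_s$ is symmetric under time reversal, and because the smallest exponent at $z$ is $-\lambda_1+o(1)$. We obtain
\[ |v_i-e^{i\theta}\Phi^{t_i-t}(z)|\lesssim N^{-2\eta}\qquad\text{for } i\geq m/2. \]
At $i=m/2$ both estimates hold. Hence they determine $\theta$ up to an error $\lesssim N^{-2\eta}$. If $\cP(z)$ is not empty, we fix one phase $\theta_0$ occurring in it, and we take $y_i=\Phi^{t_i}(u)$ for $i\leq m/2$ and $y_i=e^{i\theta_0}\Phi^{t_i-t}(z)$ for $i>m/2$.
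\end{proof}

The next lemma takes the place of a hyperbolicity assumption. It uses one reference point at a time, so it needs no relation between the Lyapunov subspaces at different points.

\begin{lem}\label{lem:convex}
Let $y_0,\dots,y_m$ be reference points, and let $v,v'$ be paths with $|v_i-y_i|+|v'_i-y_i|\lesssim N^{-2\eta}$ for all $i$. Put $\Delta_i=|v_i-v'_i|+\rho$. Then $\Delta_i^2\lesssim\Delta_{i-1}\Delta_{i+1}$ for $0<i<m$. Moreover,
\begin{equation}\label{eq:convex}
\max_i\Delta_i\lesssim\Delta_m\lesssim\rho\,\Big(\frac{\Delta_m}{\Delta_{m-1}}\Big)^m\qquad\text{and}\qquad |p_0(v_m-v'_m)|\lesssim\Delta_{m-1},
\end{equation}
where $p_0$ is taken at $y_m$.
\end{lem}

\begin{proof}
Let $p_\lambda$ be the projections at $y_i$. If $i<m$, there are points within $\rho$ of $v_i$ and $v_i'$ whose images under $\Phi^{s_i}$ are within $\rho$ of $v_{i+1}$ and $v'_{i+1}$. If $i>0$, the same holds for $\Phi^{-s_{i-1}}$ and $v_{i-1},v'_{i-1}$. Lemma \ref{lem:loc} thus gives, for every $\lambda$,
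\[ |p_\lambda(v_i-v'_i)|\lesssim\rho+e^{-\lambda\tau}\Delta_{i+1}\quad(i<m),\qquad |p_\lambda(v_i-v'_i)|\lesssim\rho+e^{\lambda\tau}\Delta_{i-1}\quad(i>0). \]
The second bound with $i=m$ and $\lambda=0$ is the last claim. For $0<i<m$, the smaller of the two right sides is at most $2(\Delta_{i-1}\Delta_{i+1})^{1/2}$. Summing over $\lambda$ yields $\Delta_i^2\lesssim\Delta_{i-1}\Delta_{i+1}$. Since $\Delta_0=\rho$, we conclude that
\[ 1\leq\frac{\Delta_1}{\Delta_0}\lesssim\frac{\Delta_2}{\Delta_1}\lesssim\dots\lesssim\frac{\Delta_m}{\Delta_{m-1}}. \]
As $m$ is fixed, this proves the first part of (\ref{eq:convex}).
\end{proof}

We can now show that the Husimi measure is spread evenly over about $e^{\Lambda t}$ balls of radius $\rho$.

\begin{prop}\label{prop:equi}
In both cases (I) and (II),
\begin{equation}\label{eq:sup}
|\langle e_z,U^te_u\rangle|^2\lesssim e^{-\Lambda t}\qquad\text{for all } z\in G_N.
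\end{equation}
In particular, $Q_N(G_N\cap E)\lesssim e^{-\Lambda t}$ for every ball $E\subset X$ of radius $\rho$. Furthermore, there is a union $E_N$ of $\lesssim e^{\Lambda t}$ such balls with $Q_N(G_N\setminus E_N)=O(N^{-\infty})$.
\end{prop}

\begin{proof}
Let $z\in G_N$ and $(\theta,v),(\theta',v')\in\cP(z)$. By Lemma \ref{lem:tube}, both $e^{i\theta}z$ and $e^{i\theta'}z$ are at distance $\lesssim N^{-2\eta}$ from $y_m$. Hence $\theta-\theta'$ has a representative $\beta\in\bR^r$ with $|\beta|\lesssim N^{-2\eta}$, and
\[ |v_m-v'_m-i\beta y_m|\lesssim\rho+N^{-2\eta}|\beta|. \]
We apply $p_0$, which leaves $i\beta y_m$ fixed. The last bound in (\ref{eq:convex}) gives $|\beta|\lesssim\Delta_{m-1}+N^{-2\eta}|\beta|$. Therefore $|\beta|\lesssim\Delta_{m-1}$, and thus $\Delta_m\lesssim\Delta_{m-1}$. The first part of (\ref{eq:convex}) now implies
\[ |\theta-\theta'|+\max_i|v_i-v'_i|\lesssim\rho. \]
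So the measure of $\cP(z)$ in (\ref{eq:paths}) is $\lesssim\rho^r(N\rho^2)^{Mm}\lesssim N^{-r/2}$. By Lemmas \ref{lem:loc} and \ref{lem:tube}, the integrand is $\approx e^{-\Lambda t/2}$. This proves (\ref{eq:sup}). The bound for balls follows, because $D_N\rho^{2n}\lesssim1$.

For the last claim, let $\cV_i$ be the set of the points $v_i$ of all paths that occur in $\cP(z)$ for some $z\in G_N$. Suppose that $\cV_i$ is covered by balls of radius $\rho$ with centres $c\in\cV_i$. By Taylor's formula, the successors of the points in one such ball belong to
\[ \big\{\Phi^{s_i}(c)+\Theta_{s_i}(c)w_1+w_2:\ |w_1|,|w_2|\leq2\rho\big\}. \]
This set can be covered by $CJ(\Theta_{s_i}(c))\lesssim e^{\Lambda\tau}$ balls of radius $\rho/2$. Each of them that meets $\cV_{i+1}$ is contained in a ball of radius $\rho$ centred in $\cV_{i+1}$. By induction, $\cV_m$ is covered by $\lesssim e^{\Lambda t}$ balls of radius $\rho$. The same is then true of $\{[z]:z\in G_N,\ \cP(z)\neq\emptyset\}$. For all other $z\in G_N$, the right side of (\ref{eq:paths}) is $O(N^{-\infty})$.
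\end{proof}

Before the Ehrenfest time, we can also describe the marginals of $Q_N$.

\begin{prop}\label{prop:marg}
In case (I), let $\cC$ be generic at $x$, and let $Q_N^\cC$ be the image of $Q_N$ under $\pi_\cC$. Then $Q_N^\cC$ is concentrated, up to $O(N^{-\infty})$, on $\lesssim e^{\Lambda_\cC t}$ balls of radius $\rho$. Every ball of radius $\rho$ has $Q^\cC_N$-measure $\lesssim e^{-\Lambda_\cC t}$.
\end{prop}

\begin{proof}
{\it Step 1: comparison with the linearized flow.} Let $y_i=\Phi^{t_i}(u)$. For each path $v$, choose points $\hat v_i$ with $|\hat v_i-v_i|\leq\rho$ and $|v_{i+1}-\Phi^{s_i}(\hat v_i)|\leq\rho$. Let
\[ F_i(w)=\Phi^{s_i}(w)-y_{i+1}-\Theta_{s_i}(y_i)(w-y_i) \]
be the nonlinear part of the $i$-th step. Solving the recursion for $v_i-y_i$, we find
\[ v_m-y_m=\ell(v)+\sum_{i=0}^{m-1}\Theta_{t-t_{i+1}}(y_{i+1})F_i(\hat v_i), \]
where $\ell(v)$ is a sum of $2m$ vectors of the form $\Theta_{t-t_i}(y_i)w$ with $|w|\leq\rho$. For two paths, (\ref{eq:tube}) and (\ref{eq:convex}) give
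\[ |F_i(\hat v_i)-F_i(\hat v'_i)|\lesssim N^{\eta/4}\rho\,e^{\lambda_1t_i}\Delta_m. \]
Since $\|\Theta_{t-t_{i+1}}(y_{i+1})\|\lesssim e^{\lambda_1(t-t_i)}$ and $\rho\,e^{\lambda_1t}\lesssim N^{-2\eta}$, we obtain, for large $N$,
\begin{equation}\label{eq:iso}
\big|(v_m-v'_m)-(\ell(v)-\ell(v'))\big|\leq N^{-\eta}\big(|v_m-v'_m|+\rho\big).
\end{equation}

Next we locate $\ell(v)$. Let $|w|\leq\rho$, and decompose $w$ with the projections at $y_i$. If $\lambda<0$, then $|\Theta_{t-t_i}(y_i)p_\lambda w|\lesssim\rho$ by (\ref{eq:lin}). If $\lambda\geq0$, this vector equals $\Theta_t(u)w'$, where $w'=\Theta_{-t_i}(y_i)p_\lambda w$ has length $\lesssim\rho$. Let $(b_j)$ be an orthonormal basis of left singular vectors of $\Theta_t(u)$, with singular values $\sigma_j\approx e^{\lambda_jt}$. We have shown that
\begin{equation}\label{eq:box}
|b_j\cdot\ell(v)|\lesssim\rho\,e^{\lambda_j^+t}\qquad\text{for } j=1,\dots,2M.
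\end{equation}

{\it Step 2: the support.} Put $d=\dim_\bR X_\cC$ and $\Pi(w)=\pi_\cC([w])$. The map $\Pi$ is smooth near $\Sigma$. The box (\ref{eq:box}) can be covered by $\lesssim e^{(\Lambda_\cC-d\lambda_d^+)t}$ cubes of side $\rho\,e^{\lambda_d^+t}$. By (\ref{eq:iso}), the endpoints of the paths with $\ell(v)$ in one cube form a set of diameter at most $C\rho\,e^{\lambda_d^+t}$. Its image under $\Pi$ lies in a manifold of dimension $d$, so it is covered by $Ce^{d\lambda_d^+t}$ balls of radius $\rho$. In view of (\ref{eq:paths}), this proves the first claim.

{\it Step 3: the mass of a ball.} Let $P=D\Pi(y_m)$. Under the identification of $T_xX$ with a subspace of $\bC^M$, the map $D(\pi_\cC\circ f^t)(x)$ is a restriction of $P\Theta_t(u)$. Hence $J(P\Theta_t(u))\gtrsim e^{\Lambda_\cC t}$ by (\ref{eq:gen}). Now $J$ is the largest norm of an exterior power, and $P$ has rank at most $d$. Expanding in the singular vectors of $\Theta_t(u)$, we find a set $I$ of at most $d$ indices with
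\[ \Big|\bigwedge_{j\in I}Pb_j\Big|\ \prod_{j\in I}\sigma_j\gtrsim e^{\Lambda_\cC t}. \]
The map $P$ is bounded, and the product is $\lesssim e^{\Lambda_\cC t}$. Therefore
\begin{equation}\label{eq:I}
\prod_{j\in I}\sigma_j\gtrsim e^{\Lambda_\cC t},\qquad |Pw|\gtrsim|w|\quad\text{for } w\in\text{span}\{b_j:j\in I\}.
\end{equation}

Consider now the paths for which $\Pi(v_m)$ lies in a given ball of radius $C\rho$. For two of them, Taylor's formula and (\ref{eq:tube}) give $|P(v_m-v'_m)|\lesssim\rho+N^{-2\eta}|v_m-v'_m|$. By (\ref{eq:iso}), the vector $w=\ell(v)-\ell(v')$ then satisfies $|Pw|\lesssim\rho+N^{-\eta}|w|$. With (\ref{eq:I}) we conclude that
\[ |v_m-v'_m|\lesssim\rho+|w|\lesssim\rho+\max_{j\notin I}|b_j\cdot w|. \]
By (\ref{eq:box}) and (\ref{eq:I}), these endpoints can thus be covered by
\[ \lesssim\prod_{j\notin I}e^{\lambda_j^+t}\lesssim e^{(\Lambda-\Lambda_\cC)t} \]
balls of radius $\rho$. The second claim follows from (\ref{eq:paths}) and Proposition \ref{prop:equi}.
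\end{proof}

In case (II), we still have to know that $G_N$ carries most of $Q_N$. For this purpose we average over the initial point. For $s\geq0$, define the probability measure
\[ \bP_{N,s}(dx,dz)=D_N|\langle e_z,U^se_x\rangle|^2\,dx\,dz \]
on $X\times X$. Both of its marginals are the normalized volume. We show that measurable conserved quantities of $f$ are approximately conserved by the quantum evolution.

\begin{lem}\label{lem:inv}
Let $b$ be a bounded, real, measurable function on $X$ with $b\circ f=b$ almost everywhere. For every $\kappa>0$ and $t=\lfloor\kappa\log N\rfloor$,
\[ \delta_N(t):=\int|b(z)-b(x)|^2\,\bP_{N,t}(dx,dz)\longrightarrow0. \]
\end{lem}

\begin{proof}
Suppose first that $e^{Ls}\leq N^{1/12}$. By (\ref{eq:proj}) and Proposition \ref{prop:step}, we have $\dist(z,f^s(x))\leq N^{-1/4}$ outside a set of $\bP_{N,s}$-measure $O(N^{-\infty})$. Both $z$ and $f^s(x)$ are uniformly distributed, and $b(x)=b(f^s(x))$. Approximating $b$ in $L^2$ by continuous functions, we see that $\delta_N(s)\to0$, uniformly in these $s$.

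For arbitrary $s$, put $B=T_N(b)$. Then $\delta_N(s)=2\|b\|_2^2-2D_N^{-1}\tr BU^sBU^{-s}$, and hence
\[ \delta_N(s)-\delta_N(0)=D_N^{-1}\|U^sBU^{-s}-B\|_{\rm HS}^2. \]
The square root of this expression is subadditive in $s$. Since $t$ is the sum of a bounded number of times of the kind considered first, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to relate the entanglement entropy to the Husimi measure. Let $Y=(Y_N)$ be a sequence of random points in a compact Riemannian manifold. We use the following terminology.
\begin{itemize}
\item $Y$ has {\it exponent at most} $\beta$ if there are unions $E_N$ of $\lesssim N^\beta$ balls of radius $\rho$ with $\bP(Y_N\in E_N)\to1$.
\item $Y$ has {\it exponent at least} $\beta$ if $\bP(Y_N\in E_N)\to0$ whenever $E_N$ is a union of $\lesssim N^{\beta'}$ balls of radius $\rho$, with $\beta'<\beta$.
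\end{itemize}
If both hold, we say that $Y$ has exponent $\beta$. Let $Z$ be a random point of $X$ with law $Q_N$.

\begin{lem}\label{lem:ent}
If $\pi_\cA Z$ or $\pi_\cB Z$ has exponent at most $\beta$, then
\[ \limsup_{N\to\infty}\frac{S_{N,t}(x)}{\log N}\leq\beta. \]
If $\pi_\cA Z$ and $\pi_\cB Z$ have exponents at least $\beta_\cA$ and $\beta_\cB$, and $Z$ has exponent at most $\beta$, then
\[ \liminf_{N\to\infty}\frac{S_{N,t}(x)}{\log N}\geq\beta_\cA+\beta_\cB-\beta. \]
\end{lem}

\begin{proof}
We have $\cH_N\subset\cH_A\otimes\cH_B$, where $\cH_A$ and $\cH_B$ are the symmetric spaces of the two subsystems. Denote their dimensions by $D_A,D_B$, and their factorized states by $e^A_y$, $y\in X_\cA$, and $e^B_{y'}$, $y'\in X_\cB$. These states resolve the identity, so they define a measurement on each subsystem. The pair of outcomes $Y=(Y_A,Y_B)$ has the density
\[ D_AD_B|\langle e^A_y\otimes e^B_{y'},\psi_{N,t}\rangle|^2. \]

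We first compare $Y$ with $Z$. Put $\iota z=(\pi_\cA z,\pi_\cB z)$. Every species that is present in $A$ or in $B$ contributes at least $cN$ particles to it. Hence
\[ k(y,y';z):=|\langle e^A_y\otimes e^B_{y'},e_z\rangle|\leq\exp\big(-cN\dist((y,y'),\iota z)^2\big). \]
Since $\cA\cup\cB$ contains all species, $D_N\int k\,dz\leq C$. Similarly, $D_AD_B\int k\,dy\,dy'\leq C$. We expand $\psi_{N,t}$ in the states $e_z$ and use the Cauchy--Schwarz inequality to get
\[ |\langle e^A_y\otimes e^B_{y'},\psi_{N,t}\rangle|^2\leq C\int k(y,y';z)\,Q_N(dz). \]
For every Borel set $E$, this implies
\[ \bP(Y\in E)\leq C\,\bP\big(\dist(\iota Z,E)\leq\rho\big)+O(N^{-\infty}). \]
We apply this to unions of balls, and to the complements of their $2\rho$-neighbourhoods. It shows that upper and lower bounds on the exponents of $\pi_\cA Z$ and $\pi_\cB Z$ are inherited by $Y_A$ and $Y_B$, and that an upper bound on the exponent of $Z$ is inherited by $Y$.

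Partition $X_\cA$ and $X_\cB$ into the Voronoi cells of maximal $N^{-1/2}$-separated sets. Let $H_A$, $H_B$ and $H_{AB}$ be the Shannon entropies of the cell of $Y_A$, of the cell of $Y_B$, and of the pair of cells. The number of cells is polynomial in $N$, and a ball of radius $\rho$ meets $\lesssim1$ of them. An exponent at most $\beta$ therefore gives an entropy at most $(\beta+o(1))\log N$. An exponent at least $\beta$ gives an entropy at least $(\beta-o(1))\log N$. Indeed, for $\beta'<\beta$ there are at most $N^{\beta'}$ cells of probability larger than $N^{-\beta'}$, so their total probability tends to zero.

The lemma is now a consequence of
\begin{equation}\label{eq:sandwich}
H_A+H_B-H_{AB}\leq S_{N,t}(x)\leq\min\{H_A,H_B\}+C.
\end{equation}
For the lower bound, note that the measurement on $B$ prepares an ensemble of states on $A$ with average $\gamma_A$. By Holevo's bound \cite{Ho}, the mutual information between the label of such an ensemble and the outcome of any measurement is at most the entropy of the average state.

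The upper bound is a form of Wehrl's inequality \cite{W}. For a cell $\omega\subset X_\cA$, let $F_\omega=D_A\int_\omega|e^A_y\rangle\langle e^A_y|\,dy$ and $p_\omega=\tr\gamma_AF_\omega$. The relative entropy of $\gamma_A$ with respect to the maximally mixed state does not increase under a measurement. Since $\tr F_\omega\leq C$, this gives
\[ S_{N,t}(x)\leq-\sum_\omega p_\omega\log\frac{p_\omega}{\tr F_\omega}\leq H_A+C. \]
As $\psi_{N,t}$ is pure, $A$ and $B$ have the same entropy, so the bound also holds with $H_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We are in case (I), and $e^t\approx N^\kappa$. By Proposition \ref{prop:equi}, $Z$ has exponent $\kappa\Lambda$. By Proposition \ref{prop:marg}, $\pi_\cA Z$ and $\pi_\cB Z$ have exponents $\kappa\Lambda_\cA$ and $\kappa\Lambda_\cB$. Lemma \ref{lem:ent} gives
\[ \Lambda_\cA+\Lambda_\cB-\Lambda\leq\liminf_{N\to\infty}\frac{S_{N,t}(x)}t\leq\limsup_{N\to\infty}\frac{S_{N,t}(x)}t\leq\min\{\Lambda_\cA,\Lambda_\cB\}. \]
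Since $\cA\cup\cB$ contains all species, one of $X_\cA$ and $X_\cB$ has real dimension at least $n$. At most $n$ exponents are positive, so $\max\{\Lambda_\cA,\Lambda_\cB\}=\Lambda$. The two bounds therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The exponents $\lambda_j$ are bounded, measurable and $f$-invariant. By Lemma \ref{lem:inv}, $\max_j|\lambda_j(z)-\lambda_j(x)|$ tends to zero in $\bP_{N,t}$-probability. The same holds for $R(z,2t)/t$, because $z$ is uniformly distributed and almost every point is regular. Hence there is a sequence $\eps_N\to0$ such that the sets $G_N=G_N(x)$ of (\ref{eq:GN}) and the Husimi measures $Q_N=Q_{N,x}$ satisfy
\[ \int_X Q_{N,x}\big(X\setminus G_N(x)\big)\,dx\longrightarrow0. \]
Every subsequence thus has a further subsequence along which $Q_{N,x}(G_N(x))\to1$ for almost every $x$.

Take such a point $x$, regular and with $\kappa\lambda_1(x)<1$. By Proposition \ref{prop:equi} in case (II), $Z$ has exponent $\kappa\Lambda(x)$ along this subsequence. Since $\pi_\cA$ and $\pi_\cB$ are both the identity, Lemma \ref{lem:ent} shows that $S_{N,t}(x)/t\to\Lambda(x)$ along it. So every subsequence has a further subsequence which converges to $\Lambda$ almost everywhere on $\{\kappa\lambda_1<1\}$. This is equivalent to convergence in measure.
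\end{proof}

\appendix

\section{A non-generic subsystem}\label{app}

Let $r=2$, $M_1=M_2=2$ and $(\alpha_1,\alpha_2)=(1,0)$, so that $X$ is a product of two spheres. On each sphere, choose canonical coordinates $(q_\nu,p_\nu)$ centred at a point $x_\nu$, and let $x=(x_1,x_2)$. We take a time independent energy which, near $\Sigma$, depends only on $[v]$, and which near $x$ has the form
\[ \cE=\lambda\,q_1p_1+2\lambda\,q_1^2p_2,\qquad\lambda>0. \]
Then $x$ is a fixed point, with $\Lambda=\lambda_1=\lambda$. The quadratic part of $\cE$ does not couple the two species, so it generates no entanglement.

\begin{lem}
If $1/4<\kappa\lambda<1/2$, then $\liminf_{N\to\infty}S_{N,t}(x)/\log N\geq\kappa\lambda-1/4>0$.
\end{lem}

\begin{proof}
We are in case (I). By (\ref{eq:tube}) and $e^{L(\tau+1)}\leq N^{\eta/4}$, the orbit segments that make up a path stay in the coordinate chart. On each segment, the Hartree equation reads
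\[ \dot q_1=c_1\lambda q_1,\qquad \dot p_1=-c_1\lambda(p_1+4q_1p_2),\qquad \dot q_2=2c_2\lambda q_1^2,\qquad \dot p_2=0, \]
where $c_\nu=1+O(\rho)$ is the inverse squared norm of the $\nu$-th component. The jumps between segments are $O(\rho)$, and the total time is $O(\log N)$. Hence every endpoint satisfies
\[ |p_1|+|p_2|+|q_2-q_1^2|\lesssim\rho. \]
By (\ref{eq:paths}), so does $Z$, except with probability $O(N^{-\infty})$.

If moreover $\pi_\cB Z$ lies in a given ball of radius $\rho$, then $q_1$ is confined to two intervals of length $\lesssim N^{-1/4}$. So $Z$ is confined to $\lesssim N^{1/4}$ balls of radius $\rho$. By Proposition \ref{prop:equi}, this event has probability $\lesssim N^{1/4-\kappa\lambda}$. Thus $\pi_\cB Z$ has exponent at least $\kappa\lambda-1/4$.

The set $\cA=\{1\}$ is generic at $x$, with $\Lambda_\cA=\lambda$. By Propositions \ref{prop:equi} and \ref{prop:marg}, both $Z$ and $\pi_\cA Z$ have exponent $\kappa\lambda$. The claim follows from Lemma \ref{lem:ent}.
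\end{proof}

\end{document}
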